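\documentclass[11pt,a4paper]{amsart}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{lmodern,microtype}
\usepackage{amssymb,mathtools,booktabs,xcolor}
\usepackage[colorlinks=true,linkcolor=blue!55!black,citecolor=blue!55!black,urlcolor=blue!55!black]{hyperref}
\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{mainproposition}{Proposition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\Mass}{\mathbf M}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\arccot}{arccot}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SO}{SO}

\begin{document}
\title[A closest-pair proof of Lawlor's criterion for hypercones]
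{A closest-pair proof of Lawlor's curvature criterion for regular minimal hypercones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cui showed that the cone over a closed embedded minimal hypersurface of the
unit sphere minimizes area as soon as it has a uniform vanishing angle in
the sense of Lawlor. We give a short self-contained proof. The normal wedges
are separated by a closest-pair argument, and the area comparison follows
from Stokes' theorem with a single cutoff. Neither Howard's rolling theorem
nor Lawlor's theorem is assumed. A closed-form profile then gives Cui's
curvature bounds without machine computation, and with them the application
to cones of Hsiang type.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, \(k\ge3\), and \(\Sigma^{k-1}\) is a smooth closed embedded
minimal hypersurface of the unit sphere \(\Sph^k\subset\R^{k+1}\), with a
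chosen orientation and with volume \(|\Sigma|\). The part of its cone
\(C(\Sigma)\) in the unit ball has mass \(|\Sigma|/k\). The cone is therefore
\emph{area minimizing} when
\begin{equation}\label{eq:goal}
 \Mass(M)\ge|\Sigma|/k
\end{equation}
for every compactly supported integral \(k\)-current \(M\) in \(\R^{k+1}\)
with \(\partial M=\Sigma\). Any compactly supported modification of the cone
can be scaled into the unit ball, so \eqref{eq:goal} also gives local area
minimization among integral currents.

Lawlor's criterion \cite{Lawlor91} derives \eqref{eq:goal} from two
hypotheses. A differential inequality must have a solution that reaches zero
at some \emph{vanishing angle}, and the normal wedges of that angle must be
disjoint. Cui \cite{Cui26} observed that in codimension one the second
hypothesis follows from the first, by Howard's rolling theorem
\cite{Howard99}. Zhang \cite{Zhang26} has since used this to obtain infinite
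families of area-minimizing hypercones. The purpose of this note is to prove
Cui's theorem by elementary calculus.

Let \(\nu\) be a unit normal field of \(\Sigma\) in \(\Sph^k\), let
\(A=-\nabla\nu\), and let \(\lambda_i(p)\) be the principal curvatures. Put
\[
 K=\max_{p,i}|\lambda_i(p)|,\qquad S=\max_p\sum_i\lambda_i(p)^2 .
\]
A vanishing angle is \emph{uniform} if a single solution of Lawlor's
inequality serves all points and both sides of \(\Sigma\); see
\eqref{eq:profile-conditions} and \eqref{eq:profile-inequality}.

\begin{maintheorem}[{Cui \cite[Theorem~A]{Cui26}}]\label{main:criterion}
If \(\Sigma\) has a uniform vanishing angle, then \(C(\Sigma)\) is locally
area minimizing among integral currents.
\end{maintheorem}

The disjointness of the wedges has been obtained by expanding a tube about
\(\Sigma\) until it first meets itself. In Howard's argument, as presented in
\cite[Section~2]{Cui26}, one shows that the first collision is head-on,
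describes the cut locus near it, deduces that the resulting geodesic locally
minimizes length, and contradicts the index form. Duncan, Sire and Spruck
\cite[Proposition~2.1]{DSS23} take the first parallel hypersurface that is
not embedded. Its two sheets touch with opposite orientations; they compute
the mean curvatures of the sheets and apply the Hopf lemma to the two signed
distance functions. After either argument, Theorem~\ref{main:criterion}
still requires Lawlor's area comparison, which must deal with the vertex and
the boundary of the wedges.

We avoid the first collision altogether, and prove directly that
\begin{equation}\label{eq:support}
 \ip{p+t\nu(p)}{q}<1\qquad(p,q\in\Sigma,\ p\ne q,\ |t|K<1).
\end{equation}
Thus a point \(x\) of the wedge at \(p\) determines \(p\), as the maximum
point of \(\ip{x}{\cdot}\) on \(\Sigma\). The idea is to fix \(t\) and choose
the \emph{closest} pair that violates \eqref{eq:support}. Sliding \(p\)
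towards \(q\) preserves the violation, and this forces the pair to be an
unconstrained local minimum of \(|p-q|\), which minimality forbids. Cut loci,
distance functions to hypersurfaces and curvatures of parallel hypersurfaces
do not enter. For the area comparison we truncate the primitive of Lawlor's
calibration, which removes the vertex, the wedge boundary and the focal
points in one step.

Several ingredients are known. Up to normalization, \eqref{eq:support}
concerns the two-point function of Andrews \cite{Andrews12} and Brendle
\cite{Brendle13}, whose relation to injectivity of the normal map is
standard; see \cite[Section~2]{Niu26}. Their method takes second derivatives
of this function at a pair of distinct points, whereas we need only one first
derivative there. Lemma~\ref{lem:frankel} is Frankel's computation
\cite{Frankel66} in Euclidean coordinates. The calibration is Lawlor's, and
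smoothing such forms is a familiar device; compare \cite{Zhang18}. What we add
is the closest-pair argument, the resulting direct proof of
Theorem~\ref{main:criterion}, and the profile \eqref{eq:explicit-profile},
which yields the following bounds.

\begin{mainproposition}[{Curvature bounds \cite[Section~1]{Cui26}}]
\label{prop:bounds}
The cone \(C(\Sigma)\) is locally area minimizing in each of the cases
\[
 \textup{(i)}\quad k\ge12,\ \ S\le\frac{19k^2}{144};
 \qquad\qquad
 \textup{(ii)}\quad k\ge24,\ \ S\le\frac{11k^2}{72}.
\]
\end{mainproposition}

In \cite{Cui26}, case (i), which includes \(S\le k^2/8\), rests on Lawlor's
numerical table, and case (ii) on a computer algebra certificate. Here both
are verified by hand.

Hsiang and Sterling \cite{HsiangSterling86} constructed non-equatorial
embedded minimal hyperspheres and reported numerical estimates for their
curvature. Ilmanen and White \cite{IlmanenWhite15} noted that the cones over
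them are topologically trivial, and asked whether any of them minimizes area.
With the reported estimates as input, exactly as in \cite{Cui26}, we recover
Cui's answer.

\begin{maintheorem}[{Cui \cite[Theorem~B]{Cui26}}]\label{main:hsiang}
Suppose that \(\Sigma\) is a hypersphere from
\cite[Theorem~2 and Table~2]{HsiangSterling86} whose group appears in
Table~\ref{tab:data}. Then \(C(\Sigma)\) is area minimizing, nonflat and
topologically trivial, and its singular set is the vertex.
\end{maintheorem}

Section~\ref{sec:wedges} establishes \eqref{eq:support}.
Section~\ref{sec:criterion} contains the proofs of
Theorem~\ref{main:criterion} and Proposition~\ref{prop:bounds}, and
Section~\ref{sec:applications} deduces Theorem~\ref{main:hsiang}.

\section{Normal wedges and the closest pair}\label{sec:wedges}

We regard tangent spaces as linear subspaces of \(\R^{k+1}\). A geodesic
\(\gamma\) of \(\Sigma\) with \(\gamma(0)=p\) and \(\gamma'(0)=v\) has
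Euclidean acceleration
\begin{equation}\label{eq:acceleration}
 \gamma''(0)=-|v|^2p+\ip{A_pv}{v}\,\nu(p).
\end{equation}

\begin{lemma}[Frankel's computation]\label{lem:frankel}
The function \(\ip pq\) on \(\Sigma\times\Sigma\) has no local maximum at a
pair with \(q\ne\pm p\).
\end{lemma}

\begin{proof}
At such a maximum, \(T_p\Sigma\) and \(T_q\Sigma\) are orthogonal to both
\(p\) and \(q\), so both equal the \((k-1)\)-dimensional space
\(\{p,q\}^\perp\). Take an orthonormal basis \((e_i)\) of this space, and let
\(\alpha_i,\beta_i\) be the geodesics of \(\Sigma\) leaving \(p,q\) with
velocity \(e_i\). By \eqref{eq:acceleration} and \(\tr A=0\),
\[
 \sum_{i=1}^{k-1}\ip{\alpha_i}{\beta_i}''(0)=2(k-1)\bigl(1-\ip pq\bigr)>0,
\]
which is impossible at a local maximum.
\end{proof}

\begin{proposition}[The supporting inequality]\label{prop:support}
If \(|t|K<1\), then \(Z(p,q):=\ip{p+t\nu(p)}{q}<1\) for all distinct
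\(p,q\in\Sigma\).
\end{proposition}

\begin{proof}
For fixed \(p\ne q\), the quantity \(Z(p,q)\) is affine in \(t\) and less
than \(1\) at \(t=0\). Since the range of \(t\) is open, it is enough to show
that \(Z\le1\). Fix \(t\), suppose that \(Z(p_0,q_0)>1\), and let
\[
 X=\{(p,q)\in\Sigma\times\Sigma:\ p\ne q,\ Z(p,q)\ge1\}.
\]
As \(Z=1\) on the diagonal, \(X\) contains the open set \(\{Z>1\}\).

\emph{Step 1: a closest pair in \(X\) lies on a normal great circle.}
By \eqref{eq:acceleration} and Taylor's formula,
\[
 Z(p,\exp_pv)=1-\tfrac12\ip{(I-tA_p)v}{v}+O(|v|^3)
\]
uniformly in \(p\), where \(\exp\) is the exponential map of \(\Sigma\).
Since \(I-tA_p\ge(1-|t|K)I>0\), the set \(X\) misses a neighborhood of the
diagonal and is compact. Choose \((p,q)\in X\) maximizing \(\ip pq\), and
write
\[
 q=ap+b\nu(p)+v,\qquad v\in T_p\Sigma .
\]
If \(p\) moves with velocity \(v\) while \(q\) stays fixed, then \(\ip pq\)
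and \(Z\) change at the rates \(|v|^2\) and \(\ip{(I-tA_p)v}{v}\). For
\(v\ne0\) both rates are positive, contrary to the choice of \((p,q)\). Hence
\(v=0\) and \(b^2=1-a^2\).

\emph{Step 2: this pair is interior to \(X\).}
Membership in \(X\) means \(tb\ge1-a>0\). The numbers \(a_0=\ip{p_0}{q_0}\)
and \(b_0=\ip{\nu(p_0)}{q_0}\) satisfy \(a_0\le a\), \(b_0^2\le1-a_0^2\) and
\(tb_0>1-a_0\). Therefore
\[
 \Bigl(\frac{tb}{1-a}\Bigr)^2=t^2\,\frac{1+a}{1-a}
 \ge t^2\,\frac{1+a_0}{1-a_0}\ge\Bigl(\frac{tb_0}{1-a_0}\Bigr)^2>1,
\]
and so \(Z(p,q)=a+tb>1\). Thus \((p,q)\) is interior to \(X\), and is a local
maximum of the inner product on \(\Sigma\times\Sigma\). As \(b\ne0\), this
contradicts Lemma~\ref{lem:frankel}.
\end{proof}

\begin{remark}[Normal radii]
Although we do not need them, the radius bounds of \cite[Section~2]{Cui26}
follow at once. Let \(F=\arccot K\) be the focal distance, and let
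\(x_s=\cos s\,p+\sin s\,\nu(p)\). Taking \(t=\tan s\) shows that \(p\) is the
unique point of \(\Sigma\) nearest to \(x_s\) for \(|s|<F\). Taking
\(t=\tan(s/2)\) shows that \(x_s\notin\Sigma\) for \(0<|s|<2F\).
\end{remark}

\section{Lawlor's criterion and the area comparison}\label{sec:criterion}

We say that \(\Sigma\) has the \emph{uniform vanishing angle} \(\arctan T\)
if there is a profile \(g\in C^1([0,T])\) with
\begin{equation}\label{eq:profile-conditions}
 g(0)=1,\qquad g'(0)=0,\qquad g>0\ \text{on }[0,T),\qquad g(T)=0,
\end{equation}
such that, for all \(p\in\Sigma\), \(\eps=\pm1\) and \(0\le t\le T\),
\begin{equation}\label{eq:profile-inequality}
 Q(t):=\Bigl(g(t)-\frac tk g'(t)\Bigr)^2+\Bigl(\frac{g'(t)}k\Bigr)^2
 \le\det(I-t\eps A_p)^2 .
\end{equation}
The definition in \cite{Cui26} also asks that \(g\) be nonincreasing and
piecewise \(C^2\). We use neither property.

\begin{proof}[Proof of Theorem~\ref{main:criterion}]
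Extend \(g\) to an even \(C^1\) function on \([-T,T]\). For \(|t|<T\) we have
\(g(t)>0\), hence \(0<Q(t)\le\det(I-tA_p)^2\). So \(I-tA_p\) is invertible
for all such \(t\) and all \(p\), which means that \(TK\le1\).

\emph{Step 1: coordinates.}
Consider
\[
 \Psi(r,p,t)=r\bigl(p+t\nu(p)\bigr),\qquad r>0,\quad p\in\Sigma,\quad |t|<T.
\]
If \(x=\Psi(r,p,t)\), then by Proposition~\ref{prop:support} the function
\(\ip x\cdot\) on \(\Sigma\) has maximum \(r\), attained only at \(p\). Hence
\(x\) determines \(r\), \(p\) and then \(t\). Let \((e_i)\) be an oriented
orthonormal basis of principal directions at \(p\), with dual basis
\((\theta_i)\). Then
\[
 d\Psi=p\,dr+\nu\,d(rt)+\sum_i e_i\,r(1-t\lambda_i)\theta_i .
\]
Thus \(\Psi\) is a diffeomorphism onto an open set \(W\subset\R^{k+1}\), and
the covectors \(dr\), \(d(rt)\), \(r(1-t\lambda_i)\theta_i\) are orthonormal
in the Euclidean metric.

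On \(W\), let \(f=r^kg(t)/k\), and let
\(\sigma=\theta_1\wedge\dots\wedge\theta_{k-1}\) be the pullback of the
volume form of \(\Sigma\), so that \(d\sigma=0\). We have
\begin{equation}\label{eq:norm}
 df=r^{k-1}\Bigl[\Bigl(g-\frac tkg'\Bigr)dr+\frac{g'}k\,d(rt)\Bigr],
 \qquad
 |df\wedge\sigma|^2=\frac{Q(t)}{\det(I-tA_p)^2}\le1 .
\end{equation}

\emph{Step 2: Stokes' theorem.}
Given \(\delta>0\), choose a smooth function \(\chi\) on \(\R\) with
\[
 \chi=0\ \text{on }(-\infty,\delta],\qquad 0\le\chi'\le1,\qquad
 \chi(s)\ge s-2\delta .
\]
On a bounded part of \(\{f\ge\delta\}\) the coordinate \(r\le|x|\) is
bounded, so \(r^kg(t)\ge k\delta\) keeps \(r\) away from \(0\) and \(t\) away
from \(\pm T\). Hence \(\{f\ge\delta\}\subset W\) is closed in \(\R^{k+1}\),
and \(\eta=\chi(f)\sigma\) extends by zero to a \(C^1\) form on all of
\(\R^{k+1}\). By \eqref{eq:norm}, \(d\eta=\chi'(f)\,df\wedge\sigma\) has
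norm, and hence comass, at most \(1\).

Let \(M\) be a compactly supported integral current with
\(\partial M=\Sigma\). The identity \(M(d\eta)=\int_\Sigma\eta\) holds for
smooth forms by definition, and for \(C^1\) forms by mollification. Since
\(f=1/k\) on \(\Sigma\),
\[
 \Mass(M)\ge M(d\eta)=\int_\Sigma\eta=\chi(1/k)\,|\Sigma|
 \ge\Bigl(\frac1k-2\delta\Bigr)|\Sigma| .
\]
Letting \(\delta\to0\) gives \eqref{eq:goal}.
\end{proof}

To pass from Theorem~\ref{main:criterion} to the curvature bounds, it remains
to exhibit a profile.

\begin{proof}[Proof of Proposition~\ref{prop:bounds}]
Let \(c=19/144\) in case (i) and \(c=11/72\) in case (ii). Put
\(\alpha=k\sqrt c\), \(T=1/\alpha\) and \(u=\alpha t\in[0,1]\). Since
\(\tr A=0\) and \(|\tr A^j|\le S^{j/2}\le\alpha^j\) for \(j\ge2\), we have for
\(u<1\)
\[
 \log\det(I-t\eps A)=-\sum_{j\ge2}\frac{(t\eps)^j\tr A^j}{j}
 \ge-\sum_{j\ge2}\frac{u^j}j=\log\bigl((1-u)e^u\bigr).
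\]
This is Lawlor's estimate \cite[Corollary~1.3.4]{Lawlor91}. It reduces
\eqref{eq:profile-inequality} to \(Q\le(1-u)^2e^{2u}\). Take
\begin{equation}\label{eq:explicit-profile}
 g=(1-u)^2(1+u)^{5/2}e^{-u/2},\qquad\text{so that}\qquad
 \frac{dg}{du}=-\frac{u(9-u)}{2(1-u^2)}\,g .
\end{equation}
Then \eqref{eq:profile-conditions} holds, and
\(Q=(1-u)^2(1+u)^3e^{-u}L\), where
\[
 L=\Bigl(1-u^2+\frac{u^2(9-u)}{2k}\Bigr)^2+\frac c4\,u^2(9-u)^2 .
\]
We must show that \((1+u)^3L\le e^{3u}\) on \([0,1]\).

As \(L\) is nonincreasing in \(k\), we may take \(k=12\) and \(k=24\),
respectively. Expanding and using \(u^6\le u^5\le u^4\) gives, in the two
cases,
\[
 L\le1+\tfrac{91}{64}u^2-\tfrac{65}{96}u^3+\tfrac{275}{576}u^4,
 \qquad
 L\le1+\tfrac{47}{32}u^2-\tfrac{35}{48}u^3+\tfrac{211}{288}u^4 .
\]
The polynomial \(\bar L=1+1.47u^2-0.73u^3+0.74u^4\) exceeds these bounds by
the nonnegative quantities \(u^2(693-762u+3781u^2)/14400\) and
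\(u^2(9-6u+53u^2)/7200\). Multiplying out, and rounding Taylor coefficients
down, we find
\begin{align*}
 (1+u)^3\bar L&=1+3u+4.47u^2+4.68u^3+2.96u^4+1.5u^5+1.49u^6+0.74u^7,\\
 e^{3u}&\ge1+3u+4.5u^2+4.5u^3+3.37u^4+2.02u^5+1.01u^6+0.43u^7+0.16u^8 .
\end{align*}
Consequently,
\[
 100\bigl(e^{3u}-(1+u)^3\bar L\bigr)
 \ge3u^2(1-3u)^2+u^4\bigl(14+52u-48u^2-31u^3+16u^4\bigr).
\]
The last quartic has second derivative \(-96-186u+192u^2<0\) on \([0,1]\) and
endpoint values \(14\) and \(3\), so it is positive there. Thus \(g\)
satisfies \eqref{eq:profile-inequality}, and Theorem~\ref{main:criterion}
finishes the proof.
\end{proof}

\section{Application to cones of Hsiang type}\label{sec:applications}

Write \(\widehat S\) for the value of \(S\) reported in
\cite[Section~5 and Table~2]{HsiangSterling86}. We use these values as
reproduced in \cite[Table~1]{Cui26}, and have not recomputed them. In each of
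the three families the ratio \(\widehat S/k^2\) is largest for the smallest
\(q\) listed.

\begin{table}[ht]
\caption{The three families and their largest reported curvature ratios.}
\label{tab:data}
\centering
\begin{tabular}{@{}llcl@{}}
\toprule
Group & \(q\) & \(k\) & Largest \(\widehat S/k^2\)\\
\midrule
\(\SO(2)\times\SO(q)\) & \(19,\ldots,50,100,200\) & \(2q\) & \(190.0/38^2<0.132\)\\
\(S(U(2)\times U(q))\) & \(8,\ldots,20,50,100\) & \(4q\) & \(134.4/32^2<0.132\)\\
\(\Sp(2)\times\Sp(q)\) & \(4,\ldots,20,25,50\) & \(8q\) & \(121.3/32^2<0.119\)\\
\bottomrule
\end{tabular}
\end{table}

\begin{proof}[Proof of Theorem~\ref{main:hsiang}]
Every example has \(k\ge32\) and
\(\widehat S/k^2<0.132<\frac9{10}\cdot\frac{11}{72}\). Thus the reported
estimates place it in case (ii) of Proposition~\ref{prop:bounds}, with the
same ten percent reserve as in \cite{Cui26}. By
\cite[Theorems~1 and~2]{HsiangSterling86}, \(\Sigma\) is a smoothly embedded
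sphere other than an equator; for the topological triviality of its cone, see
\cite[p.~2]{IlmanenWhite15}. The cone is smooth off the origin and is not a
hyperplane. A cone that is smooth at its vertex equals its tangent plane
there, so the vertex is singular.
\end{proof}

\end{document}
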